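\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Transportation Distance on Hyperbolic Groups]{Transportation Distance between Random Walks on Hyperbolic Groups}
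\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fm_X^n$ and $\fm_Y^n$ be the distributions after $n$ steps of a random walk started at vertices $X$ and $Y$. For simple random walks on the infinite regular tree, Jiradilok and Kamtue proved that $W_1(\fm_X^n,\fm_Y^n)=An+B+o(1)$. We prove this expansion on every Cayley graph of every non-elementary hyperbolic group, for every irreducible aperiodic random walk with a finitely supported step distribution. No symmetry is assumed. For periodic walks it holds along each residue class modulo the period, and along all integers if the graph is a tree. The coefficient $A$ is the speed of the walk times the total variation norm of the difference of the two harmonic measures. For aperiodic walks and for trees we also give a formula for $B$. Finally, we determine four graph statistics of Jiradilok and Kamtue for hyperbolic groups, and answer one of their questions in the negative.
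\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Optimal transport gives a way to speak of Ricci curvature on a graph. In Ollivier's approach \cite{Ol09}, one starts a random walk at each of two vertices $X$ and $Y$, and compares $\dist(X,Y)$ with the transportation distance $W_1$ between the two distributions. Using the distributions $\fm_X^n$ and $\fm_Y^n$ after $n$ steps gives a curvature at scale $n$.

Ollivier \cite[Example 15]{Ol09} discusses this curvature for hyperbolic groups when $n$ and $\dist(X,Y)$ both tend to infinity. Brena and Bru\`e \cite{BB26} study it for groups of polynomial growth. For fixed $X$ and $Y$, finite graphs are treated by Benjamin, Mantri, and Perian \cite{BMP21}. The work closest to ours is that of Jiradilok and Kamtue \cite[Theorem 7.10]{JK21}. For simple random walks with laziness $\alpha\in[0,1)$ on the regular tree $\bbT_{q+1}$, $q\ge2$, they show that
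\begin{equation}\label{eq:JK}
W_1(\fm_X^n,\fm_Y^n)=An+B+o(1),
\end{equation}
with $A$ and $B$ in closed form. Their proof uses two special features. On a tree there is only one admissible flow, and radial symmetry determines its direction along every edge. Our purpose is to show that \eqref{eq:JK} needs neither feature.

\medskip

Here are our main results. Let $\Gamma$ be a non-elementary hyperbolic group, and let $\cG$ be its Cayley graph for any finite symmetric generating set. Let $\mu$ be any finitely supported probability measure whose support generates $\Gamma$ as a semigroup. Write $Z_n$ for the product of $n$ independent steps with law $\mu$, and $\fm_u^n$ for the law of $uZ_n$. The \emph{speed} and the \emph{period} of the walk are
\[
\ell:=\lim_{n\to\infty}\tfrac1n\bbE\dist(e,Z_n)>0,\qquad p:=\gcd\{n\ge1:\bbP(Z_n=e)>0\}.
\]
The walk converges to a point $Z_\infty$ of the Gromov boundary $\partial\Gamma$. The law $\nu_u$ of $uZ_\infty$ is the \emph{harmonic measure} from $u$, and we put $\nu:=\nu_e$. The total variation norm $\|\cdot\|$ is normalized so that singular probability measures are at distance $2$.

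Our first main result, Theorem \ref{thm:main}, says that for all $X,Y\in\Gamma$ there are real numbers $B_0,\dots,B_{p-1}$ such that
\[
W_1(\fm_X^n,\fm_Y^n)=\ell\,\|\nu_X-\nu_Y\|\cdot n+B_{n\bmod p}+o(1).
\]
In particular \eqref{eq:JK} holds whenever $p=1$. This includes every walk with positive laziness, and the simple random walk on every non-bipartite $\cG$.

Our second main result, Theorem \ref{thm:B}, says that if $p=1$, or if $\cG$ is a tree and $p$ is arbitrary, then there is a single constant term $B$, and it identifies this constant. For $p=1$ the formula is
\[
B=\beta-2\Theta+\ell\int_{\{f\ne0\}}g\,\sgn f\,d\nu+\ell\int_{\{f=0\}}|g|\,d\nu .
\]
Here $f$ is the density of $\nu_X-\nu_Y$ with respect to $\nu$. The number $\beta$ is the constant term in the cost of sending all unmatched mass through $e$, and $2\Theta$ is what can be saved by shortcuts. The function $g$ measures the time lag between the two walks when they go to the same boundary point. Since $\bbT_{q+1}$ is a Cayley graph of a free product of groups of order two, this theorem covers all the random walks in \cite{JK21}, including $\alpha=0$.

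Our third main result concerns four graph statistics defined in \cite[Section 10]{JK21} from the upper and lower limits of $W_1(\fm_X^n,\fm_Y^n)/n$. Corollary \ref{cor:chi} determines them for hyperbolic groups. Theorem \ref{thm:counter} gives a tree with degrees $3$ and $4$ on which upper and lower limits lead to different statistics. This answers \cite[Problem 10.3]{JK21}, and shows that hyperbolicity of a graph is not enough for \eqref{eq:JK}.

We do not decide whether $B_0=\dots=B_{p-1}$ when $p>1$ and $\cG$ is not a tree. We also do not treat the uniform measures on spheres and balls studied in \cite{JK21}.

\medskip

The proof works with Kantorovich potentials. An exact identity expresses $\fm_X^n-\fm_Y^n$ through a single walk, weighted by a difference of Martin kernels. As in \cite{JK21}, a good potential should increase in the directions preferred by $X$ and decrease in those preferred by $Y$. In our setting these directions may be interlaced on all scales, and we have no explicit optimal potential. We instead split the optimization into three problems, glue their solutions with a small loss, and prove by compactness that each has a limit. The main outside input is the H\"older continuity of the Martin kernel. Harmonic measures have been used to separate random walk distributions on a linear scale, in a different problem, by B\'enard and Tanaka \cite{BT25}.

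Section \ref{sec:prelim} collects the known results we need. Section \ref{sec:martin} proves the identity, Section \ref{sec:glue} the gluing estimate, and Section \ref{sec:conv} the convergence of the three problems. The first two main results are in Section \ref{sec:asymp}, and the third is in Section \ref{sec:chi}. Section \ref{sec:curv} returns to curvature.

\section{Review of Transportation Distances and Random Walks}\label{sec:prelim}

Let $\Lip_1$ be the set of $1$-Lipschitz real functions on the vertices. For finitely supported measures $\theta,\theta'$ of equal mass, $W_1(\theta,\theta')$ is the minimum of $\sum\dist(z,w)\pi(z,w)$ over the set $\Pi(\theta,\theta')$ of transport plans. Kantorovich duality states that
\[
W_1(\theta,\theta')=\max_{\phi\in\Lip_1}\sum_z\phi(z)\big(\theta(z)-\theta'(z)\big).
\]
On a tree rooted at $e$, let $\cT_v$ consist of $v$ and its descendants. The flow formula (see \cite[Section 3]{JK21}) is
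\begin{equation}\label{eq:flow}
W_1(\theta,\theta')=\sum_{v\ne e}|\theta(\cT_v)-\theta'(\cT_v)|.
\end{equation}

We write $|z|:=\dist(e,z)$ and $\bbB_R:=\{z:|z|\le R\}$. The Gromov product is $(z|w):=\frac12(|z|+|w|-\dist(z,w))$. By hyperbolicity \cite{GH90}, there is $\delta$ such that
\begin{equation}\label{eq:hyp}
\text{every geodesic from $z$ to $w$ has a vertex $u$ with $|u|\le(z|w)+\delta$.}
\end{equation}

Put $L:=\max\{|s|:\mu(s)>0\}$ and $P\phi(u):=\bbE\phi(uZ_1)$. We use the operators
\[
D_j:=P^{j+1}-P^j,\qquad D\phi:=(D_0\phi,\dots,D_{p-1}\phi).
\]
For $\phi\in\Lip_1$ we have $|D_j\phi|\le L$, and $D\phi(z)$ depends only on the values of $\phi$ within distance $pL$ of $z$. Vectors carry the $\ell^1$-norm. The Green function and the Martin kernel are
\[
G(u,z):=\sum_{n\ge0}\fm_u^n(z),\qquad K(u,z):=G(u,z)/G(e,z).
\]
The letter $C$ denotes a constant that may change from line to line.

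\begin{theorem}[Known results]\label{thm:known}
There are $C<\infty$ and $\tau\in(0,1)$ for which the following hold.
\begin{enumerate}
\item[(a)] For all $u,n,t$, we have $\bbP((u|Z_n)\ge t)\le C\tau^t$ and $\bbP(|Z_n|\le n/C)\le C\tau^n$.
\item[(b)] For each $u$ there is $C_u$ such that $|K(u,z)-K(u,w)|\le C_u\tau^{(z|w)}$ for all $z,w\in\Gamma$. In particular, $K(u,\cdot)$ extends continuously to $\Gamma\cup\partial\Gamma$.
\item[(c)] The measure $\nu$ has full support, and $d\nu_u/d\nu=K(u,\cdot)$. The tail $\sigma$-field of $(Z_n)$ is generated by $Z_\infty$, up to null sets.
\item[(d)] We have $\|\fm_e^{n+p}-\fm_e^n\|\to0$.
\end{enumerate}
\end{theorem}

Part (a) is contained in \cite[Proposition 2.12 and Theorem 2.6]{BMSS}. Part (b) is a form of the strong Ancona inequality, which goes back to \cite{An88,INO08}. For measures that need not be symmetric, see \cite[Proposition 4.2]{Go17}, applied to $G(\cdot,z)$ and $G(\cdot,w)$. Part (c) combines the identification of the Martin and Poisson boundaries with $\partial\Gamma$ \cite{An88,Ka00} and the equality of the tail and Poisson boundaries for a walk on a group started at one point \cite{Ka92}. Part (d) is a case of the zero-two law \cite{Ka92}.

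Let $\Gamma_0$ be the set of $u$ with $\bbP(Z_{pk}=u)>0$ for some $k$. We record some standard consequences of (c) and (d).

\begin{lemma}\label{l:mix}
Let $V$ be an integrable function of the walk, let $j\ge0$, and let $u\in\Gamma_0$. Uniformly over $F:\Gamma\to[-1,1]$ and $\phi\in\Lip_1$, as $n\to\infty$,
\begin{gather}
\bbE[VF(Z_{n+p})]=\bbE[VF(Z_n)]+o(1)=\bbE\big[\bbE[V\mid Z_\infty]F(Z_n)\big]+o(1),\label{eq:mix1}\\
\bbE\big[V(\phi(Z_{n+j+1})-\phi(Z_{n+j}))\big]=\bbE[V\,D_j\phi(Z_n)]+o(1),\label{eq:mix2}\\
P^nF(u)=\bbE[K(u,Z_\infty)F(Z_n)]+o(1).\label{eq:mix3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:mix2} and the first equality in \eqref{eq:mix1}, approximate $V$ in $L^1$ by a function of finitely many steps, and use the Markov property and (d). The second equality in \eqref{eq:mix1} holds because $\bbE[V\mid Z_n,Z_{n+1},\dots]\to\bbE[V\mid Z_\infty]$ in $L^1$, by (c). For \eqref{eq:mix3}, apply \eqref{eq:mix1} to $V=\one_{\{Z_{pk}=u\}}/\bbP(Z_{pk}=u)$. This variable satisfies $\bbE[VF(Z_{n+pk})]=P^nF(u)$ and $\bbE[V\mid Z_\infty]=K(u,Z_\infty)$.
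\end{proof}

\section{Distance in terms of Martin Kernels}\label{sec:martin}

Fix $X,Y\in\Gamma$. In this section we replace the two walks by one. Define
\[
f:=K(X,\cdot)-K(Y,\cdot)\quad\text{on }\Gamma\cup\partial\Gamma,\qquad f^\pm:=\max(\pm f,0).
\]
Then $f$ is bounded and $\nu_X-\nu_Y=f\nu$. For some $C_0>0$ and $\tau_1\in(0,1)$,
\begin{equation}\label{eq:holder}
|f(z)-f(w)|\le C_0\tau^{(z|w)},\qquad \bbE|f(Z_\infty)-f(Z_n)|\le C\tau_1^n.
\end{equation}
The first bound is Theorem \ref{thm:known}(b). It gives $|f(Z_{k+1})-f(Z_k)|\le C_0\tau^{|Z_k|-L}$, and the second bound follows from Theorem \ref{thm:known}(a) by summing over $k\ge n$.

Put $V_k:=f(Z_\infty)-f(Z_k)$.

\begin{lemma}\label{l:identity}
For every $\phi\in\Lip_1$ and $n\ge0$,
\[
P^n\phi(X)-P^n\phi(Y)=\bbE[f(Z_\infty)\phi(Z_n)]+\sum_{k\ge0}\bbE\big[V_k(\phi(Z_{n+k+1})-\phi(Z_{n+k}))\big].
\]
\end{lemma}

\begin{proof}
Suppose first that $\phi$ has finite support, so that the series below converge absolutely by transience. The part of the sum containing $f(Z_\infty)$ telescopes to $-\bbE[f(Z_\infty)\phi(Z_n)]$. By the Markov property, the part containing $-f(Z_k)$ is
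\[
\sum_zG(e,z)f(z)(P^n\phi-P^{n+1}\phi)(z)=\sum_z\big(G(X,z)-G(Y,z)\big)(P^n\phi-P^{n+1}\phi)(z),
\]
which telescopes to $P^n\phi(X)-P^n\phi(Y)$.

A general $\phi$ is the pointwise limit, as $m\to\infty$, of its truncations between $-(m-|z|)^+$ and $(m-|z|)^+$. These are $1$-Lipschitz and finitely supported. Since $\sum_k\bbE|V_k|<\infty$, dominated convergence applies.
\end{proof}

Define $\bg=(g_0,\dots,g_{p-1})\in L^1(\nu;\bbR^p)$ and $g\in L^1(\nu)$ by
\begin{equation}\label{eq:g}
g_j(Z_\infty):=\bbE\Big[\sum_{m\ge0}V_{j+mp}\Bigm|Z_\infty\Big],\qquad g:=g_0+\dots+g_{p-1},
\end{equation}
and consider the linear functional
\begin{equation}\label{eq:J}
J_n(\phi):=\bbE\big[f(Z_\infty)\phi(Z_n)+\bg(Z_\infty)\cdot D\phi(Z_n)\big].
\end{equation}
It vanishes on constants because $\int f\,d\nu=0$.

\begin{proposition}\label{prop:J}
We have $W_1(\fm_X^n,\fm_Y^n)=\sup_{\phi\in\Lip_1}J_n(\phi)+o(1)$.
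\end{proposition}

\begin{proof}
By \eqref{eq:mix2} and \eqref{eq:mix1}, the term $k=j+mp$ in Lemma \ref{l:identity} equals
\[
\bbE\big[\bbE[V_k\mid Z_\infty]\,D_j\phi(Z_n)\big]+o(1),
\]
uniformly in $\phi$. The error is at most $2L\,\bbE|V_k|$ for every $n$, so we may sum over $k$. Now apply Kantorovich duality.
\end{proof}

\section{Splitting and Gluing Potential Functions}\label{sec:glue}

The goal of this section is Proposition \ref{prop:glue}, which splits the maximization of $J_n$ into three problems. The only property of $\bg$ used here is that $I:=\int|\bg|\,d\nu$ is finite.

Let $\Omega_+,\Omega_-,\Omega_0\subseteq\partial\Gamma$ be the sets where $f$ is positive, negative, and zero. For $i\in\{+,-,0\}$, let $J_n^i$ be the expectation \eqref{eq:J} restricted to the event $Z_\infty\in\Omega_i$.

For an integer $R\ge0$, let $\cL_R$ be the compact set of functions $c:\bbB_R\to\bbR$ that vanish at $e$ and are $1$-Lipschitz for $\dist$. The largest $1$-Lipschitz extension of $c$ is
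\begin{equation}\label{eq:psi}
\psi_c(z):=\min_{a\in\bbB_R}\big(c(a)+\dist(a,z)\big),\qquad\text{and}\qquad |z|-2R\le\psi_c(z)\le|z|.
\end{equation}
The smallest is $-\psi_{-c}$. With $\phi$ ranging over $\Lip_1$, set
\[
M_n^+(c):=\sup_{\phi\le\psi_c}J_n^+(\phi),\qquad M_n^-(c):=\sup_{\phi\ge-\psi_{-c}}J_n^-(\phi),\qquad M_n^0:=\sup_\phi J_n^0(\phi),
\]
and let $M_n(c)$ be the sum of the three. Exchanging $X$ and $Y$ turns $M_n^-(c)$ into $M_n^+(-c)$, so every statement about $M_n^+$ has a counterpart for $M_n^-$.

\begin{lemma}\label{l:trunc}
For every $\eps>0$ there is $H$ such that, for all $n,R,c$, adding the constraint $\phi\ge\psi_c-H$ lowers $M_n^+(c)$ by at most $\eps$.
\end{lemma}

\begin{proof}
It suffices to consider $\phi\le\psi_c$ with $J_n^+(\phi)\ge J_n^+(\psi_c)$. Such a function satisfies
\[
\bbE[f^+(Z_\infty)(\psi_c-\phi)(Z_n)]\le2LI.
\]
Put $\phi':=\max(\phi,\psi_c-H)$, and let $E$ be the event that $Z_\infty\in\Omega_+$ and $(\psi_c-\phi)(Z_n)>H-2pL$. For $\eta>0$ and $H>2pL$, Markov's inequality gives
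\[
\bbP(E)\le\nu(0<f<\eta)+\frac{2LI}{\eta(H-2pL)}.
\]
Thus $\bbP(E)\to0$ uniformly as $H\to\infty$. Since $\psi_c-\phi$ is $2$-Lipschitz, we have $D\phi'(Z_n)=D\phi(Z_n)$ on $\{Z_\infty\in\Omega_+\}\setminus E$. Together with $\phi'\ge\phi$, this gives
\[
J_n^+(\phi')\ge J_n^+(\phi)-2L\,\bbE[|\bg(Z_\infty)|\one_E].
\]
The last term is uniformly small because $\bg$ is integrable.
\end{proof}

\begin{proposition}\label{prop:glue}
There are numbers $\eps_R\to0$ such that, for each $R>\delta$, as $n\to\infty$,
\[
\sup_{c\in\cL_R}M_n(c)-\eps_R-o(1)\le\sup_{\phi\in\Lip_1}J_n(\phi)\le\sup_{c\in\cL_R}M_n(c).
\]
\end{proposition}

\begin{proof}
For the upper bound, normalize $\phi(e)=0$ and take $c=\phi|_{\bbB_R}$.

For the lower bound, fix $\eps\in(0,1)$ and take $H$ from Lemma \ref{l:trunc} and its counterpart. All estimates below are uniform in $c$. Choose $\phi^\pm\in\Lip_1$ with
\[
\psi_c-H\le\phi^+\le\psi_c,\qquad-\psi_{-c}\le\phi^-\le-\psi_{-c}+H,\qquad J_n^\pm(\phi^\pm)\ge M_n^\pm(c)-2\eps.
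\]
Let $\phi^0$ be $1-\eps$ times a maximizer of $J_n^0$ that vanishes at $e$. Then $|\phi^0(z)|\le(1-\eps)|z|$, and
\begin{equation}\label{eq:three}
\sum_iJ_n^i(\phi^i)\ge M_n(c)-(4+LI)\eps.
\end{equation}

\smallskip
\textbf{Step 1: the glued potential.} Among the vertices with $|z|\ge\sqrt n$, let $S^\pm$ consist of those with $\pm f(z)\ge2n^{-2}$, and let $S^0$ consist of those with $|f(z)|\le n^{-2}$. Define
\[
t(s):=\frac{\log(C_0/s)}{\log(1/\tau)},\qquad\eta_R:=C_0\tau^{R-\delta}.
\]
By \eqref{eq:holder}, $|f(z)-f(w)|\ge s>0$ implies $(z|w)\le t(s)$. Take $n$ so large that $2t(n^{-2})\le\eps\sqrt n$ and $\sqrt n\ge2R+H$. If $z$ and $w$ lie in different sets $S^i$, then
\begin{equation}\label{eq:far}
\dist(z,w)\ge|z|+|w|-\eps\min(|z|,|w|).
\end{equation}
Also $0\le\pm\phi^\pm(z)\le|z|$ on $S^\pm$, by \eqref{eq:psi}. Now put
\[
\phi(z):=\min\Big\{|z|,\ \min_i\inf_{w\in S^i}\big(\phi^i(w)+\dist(w,z)\big)\Big\}.
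\]
This function is $1$-Lipschitz and $|\phi(z)|\le|z|$. We claim that
\begin{equation}\label{eq:agree}
\begin{gathered}
\phi=\phi^0\text{ on }S^0,\qquad\phi=\phi^-\text{ on }S^-,\\
0\le\phi^+-\phi\le2t(f)\,\one_{\{f<\eta_R\}}\text{ on }S^+.
\end{gathered}
\end{equation}
For $z\in S^i$, the infimum over $S^i$ equals $\phi^i(z)\le|z|$. So we must compare $\phi^i(z)$ with $\phi^j(w)+\dist(w,z)$ for $w\in S^j$ and $j\ne i$. If $i$ or $j$ is $0$, then \eqref{eq:far} gives $|\phi^i(z)|+|\phi^j(w)|\le\dist(z,w)$. If $(i,j)=(-,+)$, then $\phi^-(z)\le0\le\phi^+(w)$.

In the remaining case $z\in S^+$ and $w\in S^-$, so $(z|w)\le t(f(z))$. Hence
\[
\phi^+(z)-\phi^-(w)\le|z|+|w|\le\dist(z,w)+2t(f(z)).
\]
If $f(z)\ge\eta_R$, then $(z|w)\le R-\delta$. By \eqref{eq:hyp}, a geodesic from $z$ to $w$ then contains some $a\in\bbB_R$, and
\[
\phi^+(z)-\phi^-(w)\le\big(c(a)+\dist(a,z)\big)-\big(c(a)-\dist(a,w)\big)=\dist(z,w).
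\]
This proves \eqref{eq:agree}.

\smallskip
\textbf{Step 2: the loss.} The part of $\sum_iJ_n^i(\phi^i)-J_n(\phi)$ that contains $f$ is
\[
\bbE[f^+(Z_\infty)(\phi^+-\phi)(Z_n)]-\bbE[f^-(Z_\infty)(\phi^--\phi)(Z_n)].
\]
All the potentials are $O(n)$ at $Z_n$. By \eqref{eq:holder}, we may therefore replace $f^\pm(Z_\infty)$ by $f^\pm(Z_n)$ with error $o(1)$. The events $|f(Z_n)|<2n^{-2}$ and $|Z_n|<\sqrt n$ then contribute $o(1)$, the latter by Theorem \ref{thm:known}(a). By \eqref{eq:agree}, what remains is at most $\sup_{0<s\le\eta_R}2s\,t(s)$.

For the part that contains $\bg$, note that \eqref{eq:holder}, Theorem \ref{thm:known}(a), and the Borel--Cantelli lemma give, almost surely, $|Z_n|\ge n/C$ for large $n$ and
\[
\max\{|f(z)-f(Z_\infty)|:\dist(z,Z_n)\le pL\}=o(n^{-2}).
\]
So if $Z_\infty\in\Omega_i$, the ball of radius $pL$ about $Z_n$ eventually lies in $S^i$. If $f(Z_\infty)>\eta_R$, it also eventually lies in $\{f\ge\eta_R\}$. By \eqref{eq:agree} and dominated convergence, this part is at most $2L\int_{\{0<f\le\eta_R\}}|\bg|\,d\nu+o(1)$.

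Since $\eps$ in \eqref{eq:three} is arbitrary, the proposition holds with
\[
\eps_R:=\sup_{0<s\le\eta_R}2s\,t(s)+2L\int_{\{0<f\le\eta_R\}}|\bg|\,d\nu.\qedhere
\]
\end{proof}

\section{Convergence of the Three Problems}\label{sec:conv}

Throughout this section, fix $R$ and $c\in\cL_R$, and write $\psi:=\psi_c$. ``Along residue classes'' will mean as $n\to\infty$ in each fixed class modulo $p$.

\subsection{The Largest Potential}

Put $\psi^u(z):=\psi(uz)-\psi(u)$, and define a pseudometric on $\Gamma$ by
\[
\rho(u,u'):=\sup_{n\ge0}\bbE|\psi^u(Z_n)-\psi^{u'}(Z_n)|.
\]
The next lemma uses the idea behind Cannon's finiteness of cone types \cite{Ca84}. The way we pass from compactness to convergence in Lemma \ref{l:w} is familiar from the theory of equicontinuous Markov operators \cite{Ro64}.

\begin{lemma}\label{l:compact}
The space $(\Gamma,\rho)$ is totally bounded, and $\sup_{u,n}|\bbE\psi^u(Z_n)-\ell n|<\infty$.
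\end{lemma}

\begin{proof}
From $|uz|=|u|+|z|-2(u^{-1}|z)$ and \eqref{eq:psi}, we get
\begin{equation}\label{eq:psiu}
\big|\psi^u(z)-|z|\big|\le2(u^{-1}|z)+2R.
\end{equation}
By the same identity and Theorem \ref{thm:known}(a), we have $0\le\bbE|Z_n|+\bbE|Z_m|-\bbE|Z_{n+m}|\le C$. Fekete's lemma gives $0\le\bbE|Z_n|-\ell n\le C$. The second assertion now follows from \eqref{eq:psiu} and Theorem \ref{thm:known}(a).

Suppose that $(u^{-1}|z)\le r-R-\delta$, and let $a$ attain the minimum defining $\psi(uz)$. Then $(u^{-1}a|z)\le r-\delta$, so a geodesic from $u^{-1}a$ to $z$ contains some $b\in\bbB_r$. For this vertex, $\psi^u(z)\ge\psi^u(b)+\dist(b,z)$. Since $\psi^u$ is $1$-Lipschitz, it follows that
\[
\psi^u(z)=\min_{b\in\bbB_r}\big(\psi^u(b)+\dist(b,z)\big).
\]
Apply this to $u$ and $u'$ with $z=Z_n$. On the event where one of the two Gromov products exceeds $r-R-\delta$, use \eqref{eq:psiu} and Theorem \ref{thm:known}(a). We obtain
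\[
\rho(u,u')\le\max_{\bbB_r}|\psi^u-\psi^{u'}|+C(r+1)\tau^r,
\]
with $C$ independent of $r,u,u'$. The restrictions $\psi^u|_{\bbB_r}$ lie in the compact set $\cL_r$, so $(\Gamma,\rho)$ is totally bounded.
\end{proof}

Consequently, a family of functions on $\Gamma$ that is uniformly bounded and uniformly Lipschitz for $\rho$ is relatively compact in the supremum norm.

\begin{lemma}\label{l:w}
The functions $w_n:=P^n\psi-\ell n$ converge uniformly along residue classes. The numbers $\bbE[f^\pm(Z_\infty)(\psi(Z_n)-\ell n)]$ converge along residue classes. They converge along all integers if $w_n$ converges pointwise along all integers.
\end{lemma}

\begin{proof}
The functions $(w_n-\psi)(u)=\bbE\psi^u(Z_n)-\ell n$ are uniformly bounded and $1$-Lipschitz for $\rho$, so they form a relatively compact family. Put
\[
y_n:=w_{n+p}-w_n=P^n(P^p\psi-\psi-p\ell).
\]
The function in parentheses is bounded, so $\|y_{n+p}-y_n\|_\infty\to0$ by Theorem \ref{thm:known}(d). The sums $\sum_{i<m}y_{n+ip}=w_{n+mp}-w_n$ are bounded uniformly in $m$ and $n$. Hence $\limsup\|y_n\|_\infty\le C/m$ for every $m$, that is, $\|y_n\|_\infty\to0$.

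Let $w$ be a uniform limit of a subsequence of $(w_n)$ in a residue class. Then $P^pw-p\ell=w$, and so $\|w_{n+p}-w\|_\infty\le\|w_n-w\|_\infty$. Thus $w_n\to w$ along the whole class.

Next write $f^\pm(Z_\infty)=\sum_{k\ge0}\Delta_k$, where $\Delta_0:=f^\pm(e)$ and $\Delta_k:=f^\pm(Z_k)-f^\pm(Z_{k-1})$. For $n\ge k$,
\[
\bbE[\Delta_k(\psi(Z_n)-\ell n)]=\bbE[\Delta_k(w_{n-k}(Z_k)-\ell k)].
\]
The left side is at most $C(k+1)\bbE|\Delta_k|$ in absolute value, by this identity if $n\ge k$ and trivially if $n<k$. This bound is summable by \eqref{eq:holder}, and dominated convergence finishes the proof.
\end{proof}

\subsection{Optimization over Bounded Families}

We still have to treat suprema whose maximizers vary with $n$. Let $\cC$ be a nonempty, uniformly bounded family of maps $\Gamma\to\bbR^m$. For $a\in L^1(\nu;\bbR^m)$ and $\bv\in\bbR^m$, put
\[
\Lambda_n(a):=\sup_{\Xi\in\cC}\bbE[a(Z_\infty)\cdot\Xi(Z_n)],\qquad h_n^{\bv}(u):=\sup_{\Xi\in\cC}\bbE[\bv\cdot\Xi(uZ_n)].
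\]
The Markov property gives $h_{n+1}^{\bv}\le Ph_n^{\bv}$.

\begin{lemma}\label{l:abstract}
Suppose that
\begin{enumerate}
\item[(i)] $\Lambda_n(a_1+a_2)-\Lambda_n(a_1)-\Lambda_n(a_2)\to0$ whenever $a_1$ and $a_2$ vanish outside disjoint compact sets, and
\item[(ii)] for each $\bv$, the family $\{h_n^{\bv}\}_n$ is relatively compact in the supremum norm.
\end{enumerate}
Then $\Lambda_n(a)$ converges along residue classes for every $a$. If, in addition, every $h_n^{\bv}$ is a constant function, then $N(\bv):=\lim_nh_n^{\bv}$ exists and $\Lambda_n(a)\to\int N(a)\,d\nu$ along all integers.
\end{lemma}

\begin{proof}
Fix a residue class. The functionals $\Lambda_n$ vanish at $0$ and are uniformly Lipschitz on the separable space $L^1(\nu;\bbR^m)$. So every subsequence has a further subsequence that converges pointwise, and we must show that its limit $\Lambda$ is always the same.

The functional $\Lambda$ is Lipschitz and positively homogeneous. By (i) and the inner regularity of $\nu$, it is additive on functions carried by disjoint Borel sets. Hence $E\mapsto\Lambda(\one_E\bv)$ is additive and bounded in absolute value by $C\nu(E)$, so it has a density $\lambda_{\bv}\in L^\infty(\nu)$. These densities determine $\Lambda$ on simple functions, and therefore everywhere. Also $\Lambda(k\bv)=\int k\lambda_{\bv}\,d\nu$ for every nonnegative $k\in L^1(\nu)$.

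Let $h(u):=\int\lambda_{\bv}\,d\nu_u$, so that $Ph=h$. By \eqref{eq:mix3}, along our subsequence,
\[
h_n^{\bv}(u)=\Lambda_n\big(K(u,\cdot)\bv\big)+o(1)\to h(u)\qquad(u\in\Gamma_0).
\]
By (ii), this convergence is uniform on $\Gamma_0$. Since $p$ steps of the walk lead from $\Gamma_0$ to $\Gamma_0$, the inequality $h_{n+p}^{\bv}\le P^ph_n^{\bv}$ gives
\[
\sup_{\Gamma_0}(h_{n+p}^{\bv}-h)\le\sup_{\Gamma_0}(h_n^{\bv}-h).
\]
It follows that $h=\limsup h_n^{\bv}$ on $\Gamma_0$, where the upper limit is over the whole residue class. So $h|_{\Gamma_0}$ does not depend on the subsequence. Neither does $\lambda_{\bv}$, because $\lambda_{\bv}(Z_\infty)=\lim_kh(Z_{pk})$ almost surely by martingale convergence.

If the functions $h_n^{\bv}$ are constant, they decrease with $n$, and we get $\lambda_{\bv}=N(\bv)$ in every residue class. The last assertion follows for simple $a$, and then for all $a$ since $N$ is Lipschitz.
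\end{proof}

\begin{proposition}\label{prop:conv}
The numbers $M_n^\pm(c)-\ell n\int f^\pm d\nu$ converge along residue classes. Moreover, $M_n^0\to\int_{\Omega_0}N(\bg)\,d\nu$, where
\begin{equation}\label{eq:N}
N(\bv):=\lim_{n\to\infty}\sup_{\phi\in\Lip_1}\bbE[\bv\cdot D\phi(Z_n)]\qquad(\bv\in\bbR^p).
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:abstract} to the families
\[
\cC':=\{D\phi:\phi\in\Lip_1\},\qquad\cC_H:=\{(\phi-\psi,D\phi):\phi\in\Lip_1,\ \psi-H\le\phi\le\psi\}.
\]

\smallskip
\textbf{Condition (i).} Since $\Lambda_n$ is subadditive, we only need a lower bound for $\Lambda_n(a_1+a_2)$. Choose neighborhoods of the two compact sets in $\Gamma\cup\partial\Gamma$ with disjoint closures. The Gromov product of a vertex in one with a vertex in the other is at most some constant $Q$. Let $U_1,U_2$ be the sets of vertices of length at least $r$ in these neighborhoods. Almost surely, if $Z_\infty$ lies in the $i$th compact set, the ball of radius $pL$ about $Z_n$ eventually lies in $U_i$.

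Let $\phi_1,\phi_2$ be admissible for $\cC_H$, and take $r\ge Q+R+H$. For $z\in U_1$ and $w\in U_2$, \eqref{eq:psi} gives
\[
|\phi_1(z)-\phi_2(w)|\le\big||z|-|w|\big|+2R+H\le|z|+|w|-2Q\le\dist(z,w).
\]
So the function equal to $\phi_i$ on $U_i$ has a $1$-Lipschitz extension to $\Gamma$. Truncating the extension between $\psi-H$ and $\psi$ makes it admissible and does not change it on $U_1\cup U_2$. The sets $U_i$ do not depend on $\phi_1,\phi_2$, so (i) follows by dominated convergence.

For $\cC'$, normalize $\phi_i(e)=0$, fix $\eps\in(0,1)$, and take $r\ge Q/\eps$. Then $(1-\eps)(|z|+|w|)\le\dist(z,w)$ on $U_1\times U_2$, so the functions $(1-\eps)\phi_i$ can be glued. The extra loss is at most $\eps L(\|a_1\|_1+\|a_2\|_1)$, and $\eps$ is arbitrary.

\smallskip
\textbf{Condition (ii).} The family $\cC'$ is invariant under left translation, so its functions $h_n^{\bv}$ are uniformly bounded constants. For $\cC_H$, translation gives
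\[
h_n^{\bv}(u)=\sup\big\{\bbE[\bv\cdot(\phi-\psi^u,D\phi)(Z_n)]:\phi\in\Lip_1,\ \psi^u-H\le\phi\le\psi^u\big\}.
\]
Truncating such a $\phi$ between $\psi^{u'}-H$ and $\psi^{u'}$ changes it pointwise by at most $|\psi^u-\psi^{u'}|$. Since $\bbE D_j\phi(Z_n)=\bbE\phi(Z_{n+j+1})-\bbE\phi(Z_{n+j})$, we obtain
\[
|h_n^{\bv}(u)-h_n^{\bv}(u')|\le2|\bv|\,\rho(u,u').
\]
Now (ii) follows from Lemma \ref{l:compact}.

\smallskip
For $\cC'$ we have $M_n^0=\Lambda_n(\one_{\Omega_0}\bg)$, which proves the second assertion. For $\cC_H$, the constrained supremum in Lemma \ref{l:trunc} equals
\[
\bbE[f^+(Z_\infty)\psi(Z_n)]+\Lambda_n\big(\one_{\Omega_+}(f,\bg)\big).
\]
After we subtract $\ell n\int f^+d\nu$, this converges along residue classes, by Lemmas \ref{l:w} and \ref{l:abstract}. Lemma \ref{l:trunc} is uniform in $n$, so we may let $H\to\infty$. The case of $M_n^-(c)$ follows by exchanging $X$ and $Y$.
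\end{proof}

\section{Linear Asymptotic Formulas}\label{sec:asymp}

\subsection{Linear Asymptotics on Hyperbolic Groups}

We can now prove our first main result.

\begin{theorem}\label{thm:main}
Let $\cG$ be the Cayley graph of a non-elementary hyperbolic group $\Gamma$ for a finite symmetric generating set. Let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup, with speed $\ell$ and period $p$. For all $X,Y\in\Gamma$ there are $B_0,\dots,B_{p-1}\in\bbR$ such that
\[
W_1(\fm_X^n,\fm_Y^n)=A\cdot n+B_{n\bmod p}+o(1)
\]
as $n\to\infty$, where $A=\ell\,\|\nu_X-\nu_Y\|$.
\end{theorem}

\begin{proof}
Fix a residue class and $R>\delta$. Since $A=\ell\int|f|\,d\nu$, Proposition \ref{prop:conv} shows that $M_n(c)-An$ converges for each $c\in\cL_R$. If $|c-c'|\le\eta$, then $|\psi_{\pm c}-\psi_{\pm c'}|\le\eta$. Shifting potentials by $\eta$ gives
\begin{equation}\label{eq:equi}
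|M_n(c)-M_n(c')|\le\eta\int|f|\,d\nu.
\end{equation}
So the convergence is uniform on the compact set $\cL_R$, and $\sup_cM_n(c)-An$ converges. By Propositions \ref{prop:J} and \ref{prop:glue}, the upper and lower limits of $W_1(\fm_X^n,\fm_Y^n)-An$ along the class are finite and differ by at most $\eps_R$. Let $R\to\infty$.
\end{proof}

\subsection{The Constant Term}

Define two measures of equal mass on $\Gamma$ by
\[
\theta_n^\pm(z):=\bbE\big[f^\pm(Z_\infty)\one_{\{Z_n=z\}}\big].
\]
Recall $\bg$ and $g$ from \eqref{eq:g}, and $N$ from \eqref{eq:N}.

\begin{theorem}\label{thm:B}
In the setting of Theorem \ref{thm:main}, suppose that $p=1$ or that $\cG$ is a tree. Then the limits
\[
\beta:=\lim_{n\to\infty}\bbE\big[|f(Z_\infty)|\,(|Z_n|-\ell n)\big],\qquad\Theta:=\lim_{n\to\infty}\max_{\pi\in\Pi(\theta_n^+,\theta_n^-)}\sum_{z,w}(z|w)\,\pi(z,w)
\]
exist and are finite, and $W_1(\fm_X^n,\fm_Y^n)=An+B+o(1)$ with
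\begin{equation}\label{eq:B}
B=\beta-2\Theta+\ell\int_{\{f\ne0\}}g\,\sgn f\,d\nu+\int_{\{f=0\}}N(\bg)\,d\nu.
\end{equation}
If $p=1$, then $N(\bg)=\ell|g|$. If $\cG$ is a tree, then
\begin{equation}\label{eq:Theta}
\Theta=\sum_{v\ne e}\min\Big(\int_{\partial\cT_v}f^+d\nu,\ \int_{\partial\cT_v}f^-d\nu\Big).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\psi=\psi_c$ and $H$. We first prove two claims.
\begin{enumerate}
\item[(i)] The functions $w_n=P^n\psi-\ell n$ converge pointwise along all integers.
\item[(ii)] For integrable $V$, we have $\bbE[V\,D_j\omega(Z_n)]\to0$, uniformly over all $\omega=\psi-\phi$ with $\phi\in\Lip_1$ and $0\le\omega\le H$.
\end{enumerate}
If $p=1$, then (i) is Lemma \ref{l:w}, and (ii) follows from \eqref{eq:mix2} and \eqref{eq:mix1}.

\smallskip
\textbf{The claims on a tree.} If $|z|\ge R$ and $z_R$ is the ancestor of $z$ at level $R$, then $\psi(z)=c(z_R)+|z|-R$. So for fixed $u$, the sequence $\psi(uZ_n)-|Z_n|$ is bounded by a constant and is almost surely eventually constant. Therefore
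\[
P^{n+1}\psi(u)-P^n\psi(u)=\sum_s\mu(s)\,\bbE[\psi(usZ_n)-\psi(uZ_n)]
\]
converges. Its limit is $\ell$ because $w_n(u)$ is bounded. Thus $w_{n+1}(u)-w_n(u)\to0$, and (i) follows from Lemma \ref{l:w}.

For $v\ne e$, let $\nabla\omega(v)$ be the increment of $\omega$ from the parent of $v$ to $v$. It is nonnegative when $|v|>R$, so the sum of $|\nabla\omega|$ along any ray from $e$ is at most $H+2R$. Integrating over rays gives
\[
\sum_{v\ne e}|\nabla\omega(v)|\,\nu(\partial\cT_v)\le H+2R.
\]
Stopping the walk at $v$ gives $\nu(\partial\cT_v)\ge\nu_v(\partial\cT_v)\,G(e,v)/G(e,e)$. The number $\nu_v(\partial\cT_v)=\nu(v^{-1}\partial\cT_v)$ takes finitely many values, and they are positive because $\nu$ has full support. By irreducibility, $G(e,z)\le CG(e,v)$ whenever $\dist(z,v)\le L$. Finally, $|D_0\omega(z)|$ is at most the sum of $|\nabla\omega(v)|$ over these $v$. Together, these facts give
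\[
\sum_{n\ge0}\bbE|D_0\omega(Z_n)|=\sum_zG(e,z)|D_0\omega(z)|\le C,
\]
uniformly in $\omega$. Since $|D_0\omega|\le H$, Theorem \ref{thm:known}(d) yields $m\,\bbE|D_0\omega(Z_n)|\le C+o(1)$ for every $m$. Hence $\bbE|D_j\omega(Z_n)|\le\bbE|D_0\omega(Z_{n+j})|\to0$ uniformly. As $|D_j\omega|\le H$, this proves (ii).

\smallskip
\textbf{The formula for $B$.} By (i), we have $\bbE[V\,D_j\psi(Z_n)]\to\ell\,\bbE V$ when $V$ depends on finitely many steps, and hence for all integrable $V$. With (ii) and Lemma \ref{l:trunc}, this gives
\[
M_n^\pm(c)=\bbE[f^\pm(Z_\infty)\psi_{\pm c}(Z_n)]\pm\ell\int_{\Omega_\pm}g\,d\nu+o(1).
\]
By (i), Lemma \ref{l:w}, and Proposition \ref{prop:conv}, $M_n(c)-An$ converges along all integers. So the proof of Theorem \ref{thm:main} gives a single constant $B$. Taking $R=0$ in (i) and Lemma \ref{l:w} shows that $\beta$ exists.

Let $B'$ be the sum of the last two terms in \eqref{eq:B}. Replacing $\bg$ by $0$ subtracts $B'+o(1)$ from $M_n(c)$, uniformly in $c\in\cL_R$ by \eqref{eq:equi}. It also turns $\sup J_n$ into $W_1(\theta_n^+,\theta_n^-)$. Apply Proposition \ref{prop:glue} once with $\bg$ and once with $0$, and let $R\to\infty$. We find
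\[
W_1(\fm_X^n,\fm_Y^n)=W_1(\theta_n^+,\theta_n^-)+B'+o(1).
\]
Let $\Theta_n$ be the maximum in the definition of $\Theta$. Since $\dist(z,w)=|z|+|w|-2(z|w)$,
\[
W_1(\theta_n^+,\theta_n^-)=\bbE\big[|f(Z_\infty)|\,|Z_n|\big]-2\Theta_n=An+\beta-2\Theta_n+o(1).
\]
Hence $\Theta_n$ converges and \eqref{eq:B} holds.

\smallskip
\textbf{The last two assertions.} If $p=1$, Theorem \ref{thm:known}(d) gives, for every $m$ and uniformly in $\phi\in\Lip_1$,
\[
|\bbE D_0\phi(Z_n)|=\tfrac1m\big|\bbE[\phi(Z_{n+m})-\phi(Z_n)]\big|+o(1)\le\tfrac1m\bbE|Z_m|+o(1).
\]
So $N(\bv)\le\ell|\bv|$. By (i), the potentials $\pm|z|$ give equality.

On a tree, \eqref{eq:flow} gives $\Theta_n=\sum_{v\ne e}\min(\theta_n^+(\cT_v),\theta_n^-(\cT_v))$. Only levels up to $Ln$ contribute. By \eqref{eq:holder}, replacing $f(Z_\infty)$ by $f(Z_n)$ in $\theta_n^\pm$ thus changes the sum by $o(1)$. After this replacement, $v$ contributes only if $f$ takes both signs on $\cT_v$, and then $|f|\le C_0\tau^{|v|}$ on $\cT_v$. So level $k$ contributes at most $C_0\tau^k$, and dominated convergence gives \eqref{eq:Theta}.
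\end{proof}

\subsection{An Example when $\dist(X,Y)=1$}

To illustrate \eqref{eq:B}, we recover a formula from \cite[Section 8.1]{JK21}. Consider the simple random walk with laziness $\alpha$ on $\bbT_{q+1}$, for which
\[
\ell=(1-\alpha)\frac{q-1}{q+1},\qquad G(e,z)=\frac{q^{1-|z|}}{(1-\alpha)(q-1)}.
\]
Let $Y=e$ and let $X$ be a neighbor of $e$. Then $f=q-1$ on $\cT_X$, and $f=q^{-1}-1$ elsewhere. So $\int|f|\,d\nu=2(q-1)/(q+1)$, the set $\Omega_0$ is empty, and $\Theta=0$.

The process $|Z_n|$ is independent of $Z_\infty$. Its drift is $1-\alpha$ at $e$ and $\ell$ elsewhere, so
\[
\beta=\frac{2(q-1)}{q+1}\,(1-\alpha-\ell)\,G(e,e)=\frac{4q}{(q+1)^2}.
\]
Each side of the edge $\{X,Y\}$ has $q^j$ vertices at distance $j$ from that edge. From each of them, the walk ends on the other side with probability $q^{-j}/(q+1)$. Therefore
\[
\ell\int g\,\sgn f\,d\nu=\ell\,(q-q^{-1})\sum_{j\ge0}\frac{q^{1-j}+q^{-j}}{(1-\alpha)(q-1)(q+1)}=1.
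\]
We obtain $A=2(1-\alpha)(q-1)^2/(q+1)^2$ and $B=(q^2+6q+1)/(q+1)^2$, in agreement with \cite{JK21}.

\section{Graph Statistics from Simple Random Walks}\label{sec:chi}

For the simple random walk with laziness $\alpha\in[0,1)$ on a connected, locally finite graph, Jiradilok and Kamtue define
\[
\chi_{\uparrow\uparrow}:=\sup_{X\ne Y}\limsup_{n\to\infty}\frac{W_1(\fm_X^n,\fm_Y^n)}{n}
\]
and three variants. Reversing the first arrow replaces $\sup$ by $\inf$, and reversing the second replaces $\limsup$ by $\liminf$. They compute these numbers for $\bbT_{q+1}$ and ask about other Cayley graphs.

\begin{corollary}\label{cor:chi}
On a Cayley graph of a non-elementary hyperbolic group $\Gamma$,
\[
\chi_{\uparrow\uparrow}=\chi_{\uparrow\downarrow}=2\ell,\qquad\chi_{\downarrow\uparrow}=\chi_{\downarrow\downarrow}=\ell\min_{u\ne e}\|\nu_u-\nu\|.
\]
The minimum is positive if $\Gamma$ is torsion-free.
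\end{corollary}

\begin{proof}
Let $E_u$ be the set of $\xi\in\partial\Gamma$ with $\liminf_{z\to\xi}(u|z)>|u|/2$. By hyperbolicity, the upper and lower limits of $(u|z)$ at a boundary point differ by at most a uniform constant. Also $(u|uZ_n)=|u|-(u^{-1}|Z_n)$. So Theorem \ref{thm:known}(a) and Fatou's lemma bound both $\nu(E_u)$ and $1-\nu_u(E_u)$ by $C\tau^{|u|/2}$.

Thus $\|\nu_u-\nu\|\to2$ as $|u|\to\infty$, and the formulas follow from Theorem \ref{thm:main} and translation invariance. The same limit shows that the subgroup $\{u:\nu_u=\nu\}$ is finite, so it is trivial if $\Gamma$ is torsion-free.
\end{proof}

Problem 10.3 of \cite{JK21} asks whether $\chi_{\uparrow\uparrow}=\chi_{\uparrow\downarrow}$ and $\chi_{\downarrow\uparrow}=\chi_{\downarrow\downarrow}$ on every connected, locally finite graph. Both equalities can fail.

\begin{theorem}\label{thm:counter}
There is a tree with all degrees in $\{3,4\}$ on which $\chi_{\uparrow\downarrow}<\chi_{\uparrow\uparrow}$ and $\chi_{\downarrow\downarrow}<\chi_{\downarrow\uparrow}$ for every $\alpha\in[0,1)$.
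\end{theorem}

\begin{proof}
Give the root three children. For $j\ge1$, give each vertex with depth in $[j!,(j+1)!)$ two children if $j$ is even, and three if $j$ is odd. All degrees are at least $3$, so the walk ever hits a given vertex at distance $r$ with probability at most $2^{-r}$. It converges to an end, whose law from $u$ we again call $\nu_u$. Its expected time at any given depth is bounded by a constant.

Fix $X\ne Y$, and let $n=(j+1)!/2$ with $j\to\infty$ through integers of one parity. Up to time $n$, a walk from $X$ or $Y$ does not reach depth $(j+1)!$, and it spends expected time $O(j!)=o(n)$ at depths less than $j!$. At the depths in between, the drift of the depth is $s=(1-\alpha)/3$ for even $j$ and $s=(1-\alpha)/2$ for odd $j$. The martingale part has bounded increments, so the depth at time $n$, divided by $n$, tends to $s$ in probability.

By \eqref{eq:flow},
\[
\frac{W_1(\fm_X^n,\fm_Y^n)}{n}=\int_0^\infty\sum_{|v|=\lceil xn\rceil}|\fm_X^n(\cT_v)-\fm_Y^n(\cT_v)|\,dx.
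\]
The integrand is at most $2$, and it vanishes for $x>2$ when $n$ is large. It tends to $0$ for $x>s$. For $0<x<s$, the position at time $n$ and the limiting end have the same ancestor at depth $\lceil xn\rceil$ with probability tending to $1$. Since the sets $\partial\cT_v$ generate the Borel sets, the integrand then tends to $\|\nu_X-\nu_Y\|$. Hence
\[
\liminf_{n\to\infty}\frac{W_1}{n}\le\frac{1-\alpha}3\|\nu_X-\nu_Y\|,\qquad\limsup_{n\to\infty}\frac{W_1}{n}\ge\frac{1-\alpha}2\|\nu_X-\nu_Y\|.
\]

Remove the first edge of the path from $X$ to $Y$, and let $E$ be the set of ends on the side of $X$. The hitting estimate gives $\nu_X(E)\ge1/2$ and $\nu_Y(E)\le\nu_X(E)/2$. So $1/2\le\|\nu_X-\nu_Y\|\le2$ for all $X\ne Y$. Taking the supremum and the infimum over pairs proves both inequalities.
\end{proof}

\section{Relation to Coarse Ricci Curvature}\label{sec:curv}

For $X\ne Y$, the coarse Ricci curvature at scale $n$ is $\kappa_n(X,Y):=1-W_1(\fm_X^n,\fm_Y^n)/\dist(X,Y)$. In these terms, Theorem \ref{thm:main} reads
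\[
\kappa_n(X,Y)=-\frac{\ell\,\|\nu_X-\nu_Y\|}{\dist(X,Y)}\cdot n+1-\frac{B_{n\bmod p}}{\dist(X,Y)}+o(1).
\]
So on a non-elementary hyperbolic group, the curvature of a pair stays bounded if the two vertices have the same harmonic measure, and otherwise tends to $-\infty$ linearly. We close with the case in which our proof does not produce a single constant term.

\begin{problem}
Suppose that $p>1$ and that $\cG$ is not a tree. Must $B_0=\dots=B_{p-1}$?
\end{problem}

\end{document}
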